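\documentclass[reqno,12pt]{amsart}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bB}{\mathbf{B}}
\allowdisplaybreaks

\begin{document}

\title[Optimal strong order with fully coupled jump coefficients]
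{Optimal strong convergence order for multi-scale SDEs with fully coupled jump coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study multi-scale stochastic differential equations with monotone drift, driven by L\'evy processes, in which the noise coefficients of the slow equation depend on the fast component. The slow component then need not be close to an averaged process driven by the same noise. We show that strong convergence is recovered by changing the coupling, and we find its order. If the small jumps of the slow noise have index $\alpha\in[1,2)$ and only the jump coefficient and the drift depend on the fast component, the order in $L^q$ for the uniform norm is $1/\max\{q,2\alpha\}$, up to an arbitrarily small loss. For stable-like noise no coupling does better, as soon as the intensity of the small jumps really depends on the fast component. For general L\'evy noise with all moments and a fully coupled diffusion coefficient, the mean square order is at least $1/4$. When both equations are driven by $\alpha$-stable processes, the optimal order in probability is $\min\{1-1/\alpha,\,1/(2\alpha)\}$. Neither differentiability nor ellipticity is assumed.
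\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
The object of this paper is the slow-fast system
\begin{equation}\label{system}
\left\{\begin{aligned}
dX^\ve_t&=b(X^\ve_t,Y^\ve_t)dt+\sigma(X^\ve_t,Y^\ve_t)dW^1_t+\int_{\cZ_1}h_1(X^\ve_{t-},Y^\ve_{t-},z)\tilde N^1(dt,dz),\\
dY^\ve_t&=\frac1\ve f(X^\ve_t,Y^\ve_t)dt+\frac1{\sqrt\ve}g(X^\ve_t,Y^\ve_t)dW^2_t+\int_{\cZ_2}h_2(X^\ve_{t-},Y^\ve_{t-},z)\tilde N^{2,\ve}(dt,dz),
\end{aligned}\right.
\end{equation}
started from $(x_0,y_0)\in\RR^n\times\RR^m$. Here $W^1,W^2$ are Brownian motions, $\tilde N^1,\tilde N^{2,\ve}$ are compensated Poisson random measures with L\'evy measures $\nu_1$ and $\ve^{-1}\nu_2$, and the four noises are independent. The averaging principle, which goes back to Khasminskii \cite{K}, replaces $X^\ve$ for small $\ve$ by the solution $\bar X$ of a closed equation. Its strong form asks for the size of $\sup_{t\le T}|X^\ve_t-\bar X_t|$.

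Much is known when $\sigma$ and $h_1$ do not depend on $y$. The strong order is $1/2$ for diffusions \cite{L10} and for jump-diffusions \cite{G,L12}. Shi, Sun, Wang and Xie \cite{SSWX} proved the same order for monotone drifts of polynomial growth and L\'evy noises with all moments. Sun, Xie and Xie \cite{SXX} found the order $1-1/\alpha$ for additive $\alpha$-stable noises. Multiplicative stable noises were treated recently by Yang and Yin \cite{YY}, Lu and Zhao \cite{LZ}, and Su and Wang \cite{SW}. In the strong convergence results of all these papers, the noise coefficients of the slow equation are independent of the fast component.

This restriction cannot be dropped if $X^\ve$ and $\bar X$ are driven by the same noise. A Brownian counterexample is given in \cite[Section 4.1]{L10}. For jumps the reason is plain: the size $h_1(X^\ve_{t-},Y^\ve_{t-},z)$ of a given jump keeps oscillating as $\ve\to0$. Convergence in law survives, see for instance \cite[Section 2.3]{KP}. In \cite{SSWX} the dependence of $h_1$ on $y$ is excluded even from the weak convergence theorem, and Remark 2.6 there points to the difficulty of describing an averaged jump coefficient.

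We therefore ask how close $X^\ve$ and $\bar X$ can be made when the coupling is free. Questions of this kind have been studied for diffusion limits, see \cite{BK,Ki}. We know of no earlier pathwise rate for \eqref{system} when $h_1$ depends on $y$. Let $\alpha\in[1,2]$ be the index of the small jumps of the slow noise, with $\alpha=2$ if $\sigma$ depends on $y$. For every $\kappa>0$ we construct a coupling with
\begin{equation}\label{intro1}
\EE\Big(\sup_{0\le t\le T}|X^\ve_t-\bar X_t|^{2\alpha}\Big)\le C\ve^{1-\kappa}.
\end{equation}
Conversely, for stable-like noise of index $\alpha<2$ whose small-jump intensity depends on the fast component, \emph{every} coupling satisfies, for small $\ve$ and $\rho$,
\begin{equation}\label{intro2}
\PP\Big(\sup_{0\le t\le T}|X^\ve_t-\bar X_t|>\rho\Big)\ge c\min\{1,\ve\rho^{-2\alpha}\}.
\end{equation}
So the optimal strong order is $1/(2\alpha)$. It decreases from the classical value $1/2$ to $1/4$ as $\alpha$ goes from $1$ to $2$. For the stable system of \cite{SXX} with a fully coupled jump coefficient, the order $1-1/\alpha$ persists up to $\alpha=3/2$ and is replaced by $1/(2\alpha)$ beyond that value.

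\subsection{Main techniques for the proofs}

\emph{Techniques for the lower bound.} Jumps larger than $\rho$ arrive at a rate of order $\rho^{-\alpha}$, so about $\ve\rho^{-2\alpha}$ pairs of them are less than $\ve$ apart. For $X^\ve$ the two jumps of such a pair see almost the same value of the fast component. For $\bar X$ they see independent samples of the invariant measure. Close pairs are therefore more frequent for $X^\ve$. Uniformly close paths have nearly the same jumps, and this leads to \eqref{intro2}.

\emph{Techniques for the upper bound.} We first replace both equations by explicit schemes with a step slightly larger than $\ve$, in the spirit of \cite{K}. As is usual for L\'evy-driven equations (see e.g. \cite{F}), we separate large and small jumps. Our threshold is $r\approx\ve^{1/(2\alpha)}$.

Most large jumps are isolated. For these we exchange the fast noise around the jump with the independent sample used by the averaged equation. The exchange preserves all laws and matches the jump exactly.

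The small jumps are replaced one step at a time by Lindeberg's method. To gain smoothness we add to the schemes a Gaussian sequence whose partial sums are only of size $r$, up to small powers of $\ve$, although each term keeps a conditional standard deviation of that size given all the others. Such sequences are familiar from the binary tree mechanism in differential privacy \cite{CSS,DNPR}. Finally, a duality lemma turns the resulting weak estimate into an $L^{2\alpha}$ coupling. It is in the spirit of Rio's comparison of Wasserstein and Zolotarev distances \cite{R}, and uses an inf-convolution as in \cite{LL}.

\subsection{Organization}
Section 2 contains the assumptions, the main results and two examples. Section 3 collects estimates for the system, the frozen equation and the averaged equation. The schemes are constructed and coupled in Section 4. The main results are proved in Section 5, and the two auxiliary lemmas in the appendix.

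The time $T>0$ and the initial value are fixed throughout. Constants $C,c,\gamma>0$ may change from line to line and never depend on $\ve\in(0,1]$.

\section{Main results}

\subsection{Notations and assumptions}
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the Hilbert--Schmidt norm and $\|\cdot\|_q$ for the $L^q$ norm of a random variable. The following conditions are required for some $k\ge1$ and all values of the variables.

\smallskip\noindent\textbf{A1} (Monotonicity).
\begin{gather*}
\langle b(x_1,y)-b(x_2,y),x_1-x_2\rangle\le C|x_1-x_2|^2,\\
|b(x_1,y_1)-b(x_2,y_2)|\le C(1+|x_1|+|x_2|+|y_1|)^k|x_1-x_2|+C(1+|y_1|+|y_2|)^k|y_1-y_2|.
\end{gather*}

\noindent\textbf{A2} (Noise coefficients). There is a measurable function $|\cdot|_*:\cZ_1\to(0,\infty)$ such that $|h_1(0,0,z)|\le C|z|_*$,
\begin{multline*}
\|\sigma(x_1,y_1)-\sigma(x_2,y_2)\|+|z|_*^{-1}|h_1(x_1,y_1,z)-h_1(x_2,y_2,z)|\\
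\le C|x_1-x_2|+C(1+|y_1|+|y_2|)^k|y_1-y_2|,
\end{multline*}
and
\begin{equation}\label{moments}
\int_{\cZ_1}|z|_*^q\,\nu_1(dz)<\infty\quad\text{for all }q\ge2.
\end{equation}

\noindent\textbf{A3} (Index). For some $\alpha\in[1,2]$,
\[
\int_{\cZ_1}\min\{1,|z|_*^2/\rho^2\}\,\nu_1(dz)\le C\rho^{-\alpha},\qquad 0<\rho\le1.
\]
If $\alpha<2$, then $\sigma(x,y)=\sigma(x)$.

\smallskip\noindent\textbf{B1} (Strong monotonicity). Write $\Delta f=f(x_1,y_1)-f(x_2,y_2)$, and similarly $\Delta g$ and $\Delta h_2$. There are $\ell>4$ and $\beta>L_{h_2}\ge0$ such that
\begin{gather*}
2\langle\Delta f,y_1-y_2\rangle+(\ell-1)\|\Delta g\|^2+2^{\ell-3}(\ell-1)\!\int_{\cZ_2}\!|\Delta h_2|^2d\nu_2\le-\beta|y_1-y_2|^2+C|x_1-x_2|^2,\\
2^{\ell-3}(\ell-1)\int_{\cZ_2}|\Delta h_2|^\ell d\nu_2\le L_{h_2}|y_1-y_2|^\ell+C|x_1-x_2|^\ell.
\end{gather*}

\noindent\textbf{B2} (Coercivity and growth). The maps $f$, $g$ and $(x,y)\mapsto h_2(x,y,\cdot)\in L^2(\nu_2)$ are locally Lipschitz. For some $\lambda>0$, $\zeta\in[0,1)$ and all $q\ge2$,
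\begin{gather*}
\langle f(x,y),y\rangle\le-\lambda|y|^2+C,\qquad \|g(x,y)\|^q+\int_{\cZ_2}|h_2(x,y,z)|^q\nu_2(dz)\le C_q(1+|y|^{q\zeta}).
\end{gather*}

\begin{remark}
These conditions are modelled on those of \cite{SSWX}, without the differentiability assumptions. Given \textbf{A2}, condition \textbf{A3} always holds with $\alpha=2$. If $\sigma=\sigma(x)$, it holds with $\alpha=1$ for jumps of finite variation, and with the stability index for truncated or tempered stable noise of index in $[1,2)$.
\end{remark}

\subsection{Main results}
Let $(\Omega_0,Q)$ be the canonical space of the fast noise $(W^2,N^{2,1})$, defined for all real times. The frozen equation is
\begin{equation}\label{frozen}
dY_t=f(x,Y_t)dt+g(x,Y_t)dW^2_t+\int_{\cZ_2}h_2(x,Y_{t-},z)\tilde N^{2,1}(dt,dz).
\end{equation}
Let $\eta(x,\omega)$, $\omega\in\Omega_0$, be the value at time $0$ of its stationary solution, constructed in Subsection 3.2. The law of $\eta(x,\cdot)$ is the invariant measure $\mu^x$. Put $\bar b(x)=\int b(x,y)\mu^x(dy)$. The averaged equation is
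\begin{equation}\label{averaged}
\begin{aligned}
d\bar X_t=\bar b(\bar X_t)dt&+\int_{\Omega_0}\sigma(\bar X_t,\eta(\bar X_t,\omega))\,\mathcal W(dt,d\omega)\\
&+\int_{\cZ_1\times\Omega_0}h_1(\bar X_{t-},\eta(\bar X_{t-},\omega),z)\,\tilde{\mathcal N}(dt,dz,d\omega),\qquad \bar X_0=x_0.
\end{aligned}
\end{equation}
Here $\mathcal W$ is a white noise with intensity $dt\,Q(d\omega)$ and as many components as $W^1$, and $\mathcal N$ is an independent Poisson random measure with intensity $dt\,\nu_1(dz)Q(d\omega)$. The generator of $\bar X$ is the $\mu^x$-average of the generator of the slow equation. Thus an averaged jump coefficient exists on the enlarged mark space $\cZ_1\times\Omega_0$. If $\sigma$ and $h_1$ do not depend on $y$, \eqref{averaged} is the usual averaged equation.

We measure the strong error by
\[
\mathcal E_q(\ve)=\inf\Big\|\sup_{0\le t\le T}|X^\ve_t-\bar X_t|\Big\|_q,\qquad
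\pi(\ve,\rho)=\inf\PP\Big(\sup_{0\le t\le T}|X^\ve_t-\bar X_t|>\rho\Big),
\]
where the infima are over all couplings of the laws of $X^\ve$ and $\bar X$.

\begin{theorem}[Strong convergence]\label{thm1}
Assume \textbf{A1}--\textbf{A3} and \textbf{B1}--\textbf{B2}. For all $q\ge1$ and $\kappa>0$ there is $C$ such that
\[
\mathcal E_q(\ve)\le C\ve^{\frac1{\max\{q,2\alpha\}}-\kappa},\qquad 0<\ve\le1.
\]
\end{theorem}

The moment condition on the slow noise can be removed if the error is measured in probability.

\begin{corollary}\label{cor}
Keep the assumptions of Theorem \ref{thm1} except \eqref{moments}, and compensate only the jumps with $|z|_*\le1$ in the slow equation and in \eqref{averaged}. Then $\pi(\ve,\ve^{1/(2\alpha)-\kappa})\to0$ for every $\kappa>0$.
\end{corollary}

The next result allows heavy tails in the fast equation too. Let $L^1,L^2$ be independent isotropic stable processes of indices $\alpha_1,\alpha_2\in(1,2)$, and consider
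\begin{equation}\label{stable}
dX^\ve_t=b(X^\ve_t,Y^\ve_t)dt+a(X^\ve_{t-},Y^\ve_{t-})dL^1_t,\qquad
dY^\ve_t=\frac1\ve f(X^\ve_t,Y^\ve_t)dt+\frac1{\ve^{1/\alpha_2}}dL^2_t.
\end{equation}
Its averaged equation is \eqref{averaged} with $\sigma=0$ and $h_1=a(x,y)z$, where $\eta$ is the stationary solution of $dY_t=f(x,Y_t)dt+dL^2_t$.

\begin{theorem}[Two stable noises]\label{thm2}
Suppose that $b,a,f$ are Lipschitz, that $a$ and $f(\cdot,0)$ are bounded, and that $\langle f(x,y_1)-f(x,y_2),y_1-y_2\rangle\le-\beta|y_1-y_2|^2$ with $\beta>0$. Then for every $\kappa>0$,
\[
\pi\Big(\ve,\ve^{\min\{\frac1{2\alpha_1},\,1-\frac1{\alpha_2}\}-\kappa}\Big)\to0\qquad(\ve\to0).
\]
\end{theorem}

Our last result shows that the exponent $1/(2\alpha)$ is forced by the dependence on the fast component, and not only in special examples.

\begin{theorem}[Optimality]\label{thm3}
Assume the setting of Theorem \ref{thm1} or Corollary \ref{cor} with $\alpha\in[1,2)$, or that of Theorem \ref{thm2} with $\alpha=\alpha_1$. Suppose that $\cZ_1=\RR^d\setminus\{0\}$, $|z|_*=|z|$, and $h_1(x,y,z)=a(x,y)z$ with $a$ bounded and Lipschitz. Suppose that on the unit ball $\nu_1$ has the polar form $s^{-1-\alpha}ds\,\varsigma(de)$, with $\varsigma$ a finite measure on the sphere. Put
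\[
A(x,y)=\frac1\alpha\int|a(x,y)e|^\alpha\varsigma(de).
\]
If $A(x_0,\cdot)$ is not $\mu^{x_0}$-a.s.\ constant, there are $c,\ve_0,\rho_0>0$ such that
\[
\pi(\ve,\rho)\ge c\min\{1,\ve\rho^{-2\alpha}\},\qquad \ve\le\ve_0,\ \rho\le\rho_0.
\]
In particular, in the setting of Theorem \ref{thm1},
\begin{equation}\label{exact}
\lim_{\ve\to0}\frac{\log\mathcal E_q(\ve)}{\log\ve}=\frac1{\max\{q,2\alpha\}}\qquad\text{for every }q\ge1.
\end{equation}
\end{theorem}

\begin{remark}
With $\alpha=2$, Theorem \ref{thm1} gives the mean square order $1/4$ (up to $\kappa$) for all systems satisfying \textbf{A1}, \textbf{A2}, \textbf{B1} and \textbf{B2}. Letting $\alpha\uparrow2$ in \eqref{exact} shows that no larger order holds for this whole class. We do not claim that $1/4$ is optimal for a given system with $\sigma$ depending on $y$, and we do not know whether the loss $\kappa$ is needed. Our coupling depends on $\ve$ and $T$ and is anticipating. The lower bound concerns the uniform norm and says nothing about the Skorokhod metric.
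\end{remark}

\subsection{Examples}

\begin{example}
Let $L$ be a symmetric stable process on $\RR$ of index $\alpha\in[1,2)$, with its jumps larger than $1$ removed. Consider
\[
\left\{\begin{aligned}
dX^\ve_t&=\big[X^\ve_t-(X^\ve_t)^3+(Y^\ve_t)^3\big]dt+X^\ve_t\,dW^1_t+(2+\sin Y^\ve_{t-})\,dL_t,\\
dY^\ve_t&=\ve^{-1}\big[\sin X^\ve_t-Y^\ve_t-(Y^\ve_t)^5\big]dt+\ve^{-1/2}dW^2_t.
\end{aligned}\right.
\]
This is a variant of \cite[Example 2.7]{SSWX} with a fully coupled jump coefficient. All our assumptions hold and $\mu^x$ has a positive density, so \eqref{exact} applies. For $\alpha=3/2$ the mean square order is $1/3$.

If the large jumps of $L$ are kept, Corollary \ref{cor} and Theorem \ref{thm3} give the optimal order $1/(2\alpha)$ in probability. The jump term of $\bar X$ is then equivalent in law to $\bar a(\bar X_{t-})dL_t$, where $\bar a(x)^\alpha=\int(2+\sin y)^\alpha\mu^x(dy)$. For $\alpha>1$ this is larger than the mean of the coefficient, which is the average used in the weak convergence statement of \cite{YY}.
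\end{example}

\begin{example}
Take real $L^1,L^2$ and the two-dimensional slow component given by
\[
dX^{\ve,1}_t=Y^\ve_tdt,\qquad dX^{\ve,2}_t=(2+\sin Y^\ve_{t-})dL^1_t,\qquad dY^\ve_t=-\ve^{-1}Y^\ve_tdt+\ve^{-1/\alpha_2}dL^2_t.
\]
The first coordinate of $\bar X$ is constant, while
\[
X^{\ve,1}_T-X^{\ve,1}_0=\ve^{1-1/\alpha_2}L^2_T+\ve(y_0-Y^\ve_T)
\]
and $Y^\ve_T$ is tight. So no coupling has order better than $1-1/\alpha_2$. By Theorem \ref{thm3}, none has order better than $1/(2\alpha_1)$. Hence the exponent in Theorem \ref{thm2} is optimal for all $\alpha_1,\alpha_2$.
\end{example}

\section{Preliminaries}

In Sections 3 and 4 we assume \textbf{A1}--\textbf{A3} and \textbf{B1}--\textbf{B2}. We place all noises on one space. The pair $(\mathcal W,\mathcal N)$ is independent of the fast noise, and $W^1$, $N^1$ are obtained from it by integrating out $\omega$. Thus every point $(s,z)$ of $N^1$ carries an independent mark $\omega$ of law $Q$. Let $(\cF_t)$ be the filtration of all these noises. Solutions and stochastic integrals that depend on a parameter are taken in jointly measurable versions \cite[Section IV.6]{P}, so that a random parameter independent of the driving noise may be substituted.

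We often use the Burkholder--Davis--Gundy and Kunita inequalities \cite[Theorem 4.4.23]{A}: for $q\ge2$ and $M=\int\varphi\,dW+\iint\psi\,d\tilde N$ on an interval $I$,
\begin{equation}\label{kunita}
\EE\sup_I|M|^q\le C_q\EE\Big[\Big(\int_I\Big(\|\varphi\|^2+\int|\psi|^2d\nu\Big)ds\Big)^{q/2}+\int_I\int|\psi|^qd\nu\,ds\Big].
\end{equation}

\subsection{A priori estimates of $(X^\ve_t,Y^\ve_t)$}

\begin{lemma}\label{apriori}
System \eqref{system} has a unique solution. For $q\ge2$ and $0\le s\le t\le T$,
\begin{gather}
\EE[|Y^\ve_t|^q\mid\cF_s]\le C_q(1+|Y^\ve_s|^q),\label{Ymom}\\
\EE\Big[\sup_{s\le u\le t}|X^\ve_u-X^\ve_s|^q\Bigm|\cF_s\Big]\le C_q(t-s)(1+|X^\ve_s|+|Y^\ve_s|)^{C_q}.\label{Xinc}
\end{gather}
\end{lemma}

\begin{proof}
The computations are those of \cite[Lemma 3.1]{SSWX}. The coefficients are locally Lipschitz, so there is a unique local solution. By \textbf{B2}, Taylor's formula and Young's inequality, the generator of \eqref{frozen} applied to $|y|^q$ is at most $-\gamma|y|^q+C_q$, uniformly in $x$. This gives \eqref{Ymom}. Next, \textbf{A1} and \textbf{A2} imply
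\[
\langle b(x,y),x\rangle+\|\sigma(x,y)\|^2+|z|_*^{-2}|h_1(x,y,z)|^2\le C(1+|x|^2+|y|^{2k+2}).
\]
It\^o's formula for $|X^\ve|^q$ and Gronwall's inequality then bound $\EE[|X^\ve_t|^q\mid\cF_s]$ by a polynomial in $|X^\ve_s|$ and $|Y^\ve_s|$, and exclude explosion. Finally, apply H\"older's inequality to the drift and \eqref{kunita} to the martingale part of $X^\ve_u-X^\ve_s$ to get \eqref{Xinc}.
\end{proof}

\subsection{The frozen equation}
Let $Y^{x,y}_t$ solve \eqref{frozen} with initial value $y$. As above, $\EE|Y^{x,y}_t|^q\le e^{-\gamma t}|y|^q+C_q$ uniformly in $x$ and $t$.

\begin{lemma}\label{contraction}
We have
\begin{equation}\label{contr}
\|Y^{x_1,y_1}_t-Y^{x_2,y_2}_t\|_\ell\le e^{-\gamma t}|y_1-y_2|+C|x_1-x_2|.
\end{equation}
Moreover, let $\hat Y$ solve the fast equation of \eqref{system} on $[s,T]$ with $\hat Y_s=0$ and with $X^\ve$ replaced by an $\cF_s$-measurable $x^*$. Then
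\begin{equation}\label{contr2}
\EE[|Y^\ve_t-\hat Y_t|^2\mid\cF_s]\le e^{-\beta(t-s)/\ve}|Y^\ve_s|^2+\frac C\ve\int_s^te^{-\beta(t-u)/\ve}\EE[|X^\ve_u-x^*|^2\mid\cF_s]du.
\end{equation}
\end{lemma}

\begin{proof}
Estimate \eqref{contr2} follows from It\^o's formula for the square and \textbf{B1}. For \eqref{contr} we follow \cite[Lemma 3.3]{SSWX}. Let $V_t$ be the difference of the two solutions. We use It\^o's formula, \textbf{B1} and the inequality
\[
|v+w|^\ell-|v|^\ell-\ell|v|^{\ell-2}\langle v,w\rangle\le2^{\ell-4}\ell(\ell-1)(|v|^{\ell-2}|w|^2+|w|^\ell).
\]
They give
\[
\frac d{dt}\EE|V_t|^\ell\le-\frac\ell2(\beta-L_{h_2})\EE|V_t|^\ell+C|x_1-x_2|^2\EE|V_t|^{\ell-2}+C|x_1-x_2|^\ell.
\]
Young's and Gronwall's inequalities complete the proof.
\end{proof}

On $\Omega_0$, let $Y^x_{s,t}$ be the solution of \eqref{frozen} at time $t$, started from $0$ at time $s$. By \eqref{contr} and the moment bound, it converges in $L^\ell(Q)$ as $s\to-\infty$. The limit $\eta_t(x)$ is a stationary solution, obtained from $\eta=\eta_0$ by the time shift. By \eqref{contr} its law $\mu^x$ is the unique invariant measure, and
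\begin{equation}\label{eta}
\|\eta_t(x)-Y^x_{s,t}\|_\ell\le Ce^{-\gamma(t-s)},\qquad \sup_x\|\eta(x)\|_q\le C_q\quad(q\ge2).
\end{equation}
Since $\ell>4$, H\"older's inequality shows that both $V(x)=\eta_t(x)$ and $V(x)=Y^x_{s,t}$ satisfy
\begin{equation}\label{lip}
\big\|(1+|V(x_1)|+|V(x_2)|)^k|V(x_1)-V(x_2)|\big\|_4\le C|x_1-x_2|.
\end{equation}

\subsection{The averaged equation}
By \textbf{A1}, \eqref{eta} and \eqref{lip},
\begin{equation}\label{bbar}
\begin{gathered}
\langle\bar b(x_1)-\bar b(x_2),x_1-x_2\rangle\le C|x_1-x_2|^2,\\
|\bar b(x_1)-\bar b(x_2)|\le C(1+|x_1|+|x_2|)^k|x_1-x_2|.
\end{gathered}
\end{equation}
By \textbf{A2}, \eqref{eta} and \eqref{lip}, the noise coefficients of \eqref{averaged} are Lipschitz in $x$ with values in $L^2$, and grow at most linearly in every $L^q$, $q\ge2$. As in Lemma \ref{apriori}, equation \eqref{averaged} has a unique solution, and it satisfies \eqref{Xinc} without the term $|Y^\ve_s|$.

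The measure $Q$ is invariant under time shifts. So we may replace $\eta$ in \eqref{averaged} by $\eta_{u(t)}$, for any deterministic measurable function $u$, without changing the joint law of $\bar X$ and $N^1$.

\section{Coupling of discrete schemes}

\subsection{Construction of the schemes}
Let $p=2\alpha\in[2,4]$, fix $\kappa\in(0,1/8)$, and take $\ve$ small. Put
\begin{gather*}
K=\ve^{-\kappa},\quad J=\lceil T/(K\ve)\rceil,\quad\delta=T/J,\quad t_j=j\delta,\quad I_j=(t_j,t_{j+1}],\\
L=\delta/\ve,\qquad r=\delta^{1/p},\qquad R=Kr.
\end{gather*}
Then $K/2\le L\le K$, $\delta K^2\le1$, $r^\alpha=\sqrt\delta\le r$ and $e^{-\gamma L}\le C\ve$. Constants $C$ may depend on $\kappa$. We write $U\lesssim V$ if $U\le CK^cV$ with an \emph{absolute} constant $c$. In particular $|\log\ve|\lesssim1$.

A point $(s,z)$ of $N^1$ is called \emph{large} if $|z|_*>r$, and \emph{small} otherwise. By \textbf{A3} and \eqref{moments}, for $q\ge2$,
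\begin{equation}\label{levy}
\nu_1(|z|_*>r)\le\frac C{\sqrt\delta},\qquad
\int_{|z|_*\le r}|z|_*^qd\nu_1\le\frac{Cr^q}{\sqrt\delta},\qquad
\int_{|z|_*>r}|z|_*d\nu_1\lesssim\frac r{\sqrt\delta}.
\end{equation}
Let $\Pi_\rho$ be the projection onto the centred ball of radius $\rho$.

We first truncate the drift. Put $\varrho=K^{1/k}$, and let $\chi$ be a $\varrho^{-1}$-Lipschitz cutoff that equals $1$ for $|x|\le2\varrho$ and $0$ for $|x|\ge3\varrho$. By \eqref{bbar}, $\chi\bar b$ is $C_1K$-Lipschitz for some $C_1$. Define
\[
b_K(x)=\chi(x)\bar b(x)-2C_1K(x-\Pi_\varrho x).
\]
The Jacobian of $x-\Pi_\varrho x$ is symmetric and nonnegative, and is at least half the identity for $|x|>2\varrho$. Also $b_K=\bar b$ for $|x|\le\varrho$. Therefore
\begin{equation}\label{bK}
\begin{gathered}
\langle b_K(x_1)-b_K(x_2),x_1-x_2\rangle\le C|x_1-x_2|^2,\qquad|b_K(x_1)-b_K(x_2)|\le CK|x_1-x_2|,\\
|b_K(x)-\bar b(x)|\le C\ve(1+|x|)^C.
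\end{gathered}
\end{equation}

For $s\in I_j$ put $u(s)=(s-t_{j-1})/\ve\in(L,2L]$ and $\cY_s(x,\omega)=Y^x_{0,u(s)-}(\omega)$. Define
\[
\sigma_s(x,\omega)=\Pi_K\sigma(x,\cY_s(x,\omega)),\qquad h_s(x,z,\omega)=\Pi_{K|z|_*}h_1(x,\cY_s(x,\omega),z).
\]
These functions depend on $\omega$ only through its two \emph{pieces} $\omega',\omega''$, the noise on $(0,L]$ and on $(L,2L]$. Let $B_j$ be the fast noise $(W^2,N^{2,\ve})$ on $I_j$, rescaled to unit speed. The $B_j$ are independent and have the law of a piece, so $\bB_j=(B_{j-1},B_j)$ can be used in place of $\omega$. Let $\iota=1$ if $\alpha=2$ and $\iota=0$ otherwise. We introduce the random fields
\begin{align*}
S_j(x)&=\int_{I_j}\int_{|z|_*\le r}h_s(x,z,\bB_j)\tilde N^1(ds,dz)+\iota\int_{I_j}\sigma_s(x,\bB_j)dW^1_s,\\
H_j(x)&=\int_{I_j}\int_{|z|_*>r}h_s(x,z,\bB_j)\tilde N^1(ds,dz)+(1-\iota)\int_{I_j}\sigma_s(x,\bB_j)dW^1_s.
\end{align*}
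The fields $\bar S_j,\bar H_j$ are defined by the same formulas with $\omega$ in place of $\bB_j$ and with the integrators $\tilde{\mathcal N}(ds,dz,d\omega)$ and $\mathcal W(ds,d\omega)$. Note that $H_j$ and $\bar H_j$ have the same Brownian term, since $\sigma$ does not depend on $y$ when $\iota=0$.

Given the fast noise, $S_j(x)$ and $\bar S_j(x)$ are integrals of deterministic functions, with jumps bounded by $R$. By \eqref{kunita} and \eqref{levy}, for $q\ge2$,
\begin{equation}\label{small}
\EE\big[|S_j(x)|^q+|\bar S_j(x)|^q\bigm|(B_i)_i\big]\le C_qR^q\sqrt\delta.
\end{equation}
For the Brownian term we used that $\delta K^2=R^2\sqrt\delta$ when $\alpha=2$.

A sequence of random fields $(\xi_j)_{4\le j<J}$ is \emph{admissible} for a filtration $(\cG_j)$ if $\xi_j$ is $\cG_{j+1}$-measurable and independent of $\cG_{j-4}$, $\EE\xi_j(x)=0$, and
\[
\EE|\xi_j(0)|^q\le C\delta,\qquad\EE|\xi_j(x_1)-\xi_j(x_2)|^q\le C\delta|x_1-x_2|^q,\qquad q\in\{2,p\}.
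\]
By \eqref{kunita} and \eqref{lip}, the fields $S,H,\bar S,\bar H$ and their sums are admissible for $(\cF_{t_j})$. The scheme $Z=Z[\xi]$ is defined by $Z_0=\dots=Z_4=x_0$ and
\begin{equation}\label{scheme}
Z_{j+1}=Z_j+\delta b_K(Z_{j-4})+\xi_j(Z_{j-4}),\qquad4\le j<J.
\end{equation}
We will pass from $X^\ve$ to $\bar X$ through $Z[S+H]$, $Z[S+\bar H]$ and $Z[\bar S+\bar H]$. The delay in \eqref{scheme} makes the argument of each field independent of the noise in the neighbouring blocks.

\subsection{Stability and consistency}

\begin{lemma}\label{stab}
Let $\xi$ be admissible for $(\cG_j)$ and $4\le j_0\le J$. Let $U,U'$ be adapted sequences in $L^p$ such that, for $j_0\le j<J$,
\begin{align*}
U_{j+1}&=U_j+\delta b_K(U_{j-4})+\xi_j(U_{j-4})+\varphi_j,\\
U'_{j+1}&=U'_j+\delta b_K(U'_{j-4}+v_j)+\xi_j(U'_{j-4}+v_j)+\varphi_j+e_j.
\end{align*}
Suppose that $v_j$ and $u_j\ge0$ are $\cG_{j-4}$-measurable and
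\begin{equation}\label{hyp}
K|v_j|\le u_j,\qquad|\EE[e_j\mid\cG_{j-4}]|\le\delta u_j,\qquad\EE[|e_j|^q\mid\cG_{j-4}]\le\delta u_j^q,\quad q\in\{2,p\}.
\end{equation}
If $\|u_j\|_p\le\vartheta$ for all $j$, and $\|U'_j-U_j\|_p\le\vartheta$ for $j_0-4\le j\le j_0$, then
\[
\Big\|\max_{j_0-4\le j\le J}|U'_j-U_j|\Big\|_p\le C\vartheta.
\]
\end{lemma}

\begin{proof}
After shifting the indices, take $j_0=4$. Put $D_j=U'_j-U_j$, $\Delta_j=D_{j+1}-D_j$ and $w_j=|D_{j-4}|+u_j$. Write $\EE_j$ for conditioning on $\cG_{j-4}$. From \eqref{bK}, \eqref{hyp}, admissibility and $\delta K^2\le1$, we get for $j\ge4$
\begin{equation}\label{onestep}
\langle D_{j-4},\EE_j\Delta_j\rangle\le C\delta w_j^2,\qquad\EE_j|\Delta_j|^q\le C\delta w_j^q,\quad q\in\{2,p\}.
\end{equation}
Let $\Xi_j=|\Delta_{j-4}|+\dots+|\Delta_j|$. By Taylor's formula,
\[
|D_{j+1}|^p-|D_j|^p\le p|D_{j-4}|^{p-2}\langle D_{j-4},\Delta_j\rangle+C\big(|D_{j-4}|^{p-2}\Xi_j^2+\Xi_j^p\big).
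\]
We sum over $4\le j<l$, and consider the last term first. In each product $|D_{j-4}|^{p-2}|\Delta_i|^2$ with $i\ge4$, replace $D_{j-4}$ by $D_{i-4}$. The difference is a sum of at most four increments and is handled by Young's inequality. So the last terms add up to at most
\[
C\sum_{j\le4}|D_j|^p+C\sum_{4\le j<l}\big(|D_{j-4}|^{p-2}|\Delta_j|^2+|\Delta_j|^p\big).
\]
By \eqref{onestep}, this has mean at most $C\vartheta^p+C\delta\sum_{4\le j<l}\EE w_j^p$.

The first term has $\EE_j$-mean at most $C\delta w_j^p$. Subtract this mean and split the sum according to $j$ modulo $5$. We obtain five martingales, whose predictable quadratic variations are at most $C\max_{j\le l}|D_j|^p\cdot\delta\sum_{4\le j<l}w_j^p$. Lenglart's inequality $\EE\sup|M|\le3\EE\langle M\rangle^{1/2}$ \cite{Le} and Young's inequality now give
\[
\EE\max_{j\le l}|D_j|^p\le\frac12\EE\max_{j\le l}|D_j|^p+C\vartheta^p+C\delta\sum_{4\le j<l}\EE|D_{j-4}|^p.
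\]
The discrete Gronwall inequality completes the proof.
\end{proof}

From now on $\bar X$ is the version of \eqref{averaged} that uses $\eta_{u(t)}$.

\begin{proposition}\label{consist}
We have
\[
\Big\|\max_{j\le J}\big|X^\ve_{t_j}-Z_j[S+H]\big|\Big\|_p+\Big\|\max_{j\le J}\big|\bar X_{t_j}-Z_j[\bar S+\bar H]\big|\Big\|_p\le CR.
\]
\end{proposition}

\begin{proof}
Fix $j\ge4$. Put $x^*=X^\ve_{t_{j-4}}$ and $\EE_j=\EE[\,\cdot\mid\cF_{t_{j-4}}]$. Let $\cP$ denote any quantity of the form $C(1+|x^*|+|Y^\ve_{t_{j-4}}|)^C$. Let $\hat Y$ solve the fast equation with parameter $x^*$, started from $0$ at time $t_{j-1}$. Thus $\hat Y_{s-}=\cY_s(x^*,\bB_j)$ on $I_j$. For $s\in I_j$ set
\[
d_s=|X^\ve_s-x^*|+|Y^\ve_s-\hat Y_s|,\qquad w_s=1+|X^\ve_s|+|x^*|+|Y^\ve_s|+|\hat Y_s|.
\]
By Lemma \ref{apriori} and \eqref{contr2},
\begin{equation}\label{freeze}
\EE_jd_s^2\le\delta\cP,\qquad\EE_jw_s^q\le\cP\quad\text{for each }q.
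\end{equation}
Consider the three quantities
\begin{gather*}
|b(X^\ve_s,Y^\ve_s)-b(x^*,\hat Y_s)|,\qquad\|\sigma(X^\ve_s,Y^\ve_s)-\Pi_K\sigma(x^*,\hat Y_s)\|,\\
|z|_*^{-1}|h_1(X^\ve_s,Y^\ve_s,z)-\Pi_{K|z|_*}h_1(x^*,\hat Y_s,z)|.
\end{gather*}
On the event $Cw_s^{k+1}\le K$ the projections are inactive. So by \textbf{A1} and \textbf{A2}, each quantity is at most
\[
\chi_s=K\min\{d_s,1\}+Cw_s^{k+1}\mathbf 1_{\{Cw_s^{k+1}>K\}}.
\]
By \eqref{freeze} and Markov's inequality with a high power, $\EE_j\chi_s^q\le K^q\delta\cP$ for $q\in\{2,p\}$. Furthermore, \eqref{eta} and \eqref{bK} give $|\EE_jb(x^*,\hat Y_s)-b_K(x^*)|\le\ve\cP$. Now let
\[
e_j=X^\ve_{t_{j+1}}-X^\ve_{t_j}-\delta b_K(x^*)-(S_j+H_j)(x^*).
\]
The drift part of $e_j$ has conditional mean at most $K\delta^{3/2}\cP$ in norm, and conditional $q$-th moment at most $\delta^q\cP$. By \eqref{kunita}, the martingale part has conditional $q$-th moment at most $K^q\delta^2\cP$. Since $\delta\le r^q$, \eqref{hyp} holds with $v_j=0$ and $u_j=R\cP$. Also $\|X^\ve_{t_j}-x_0\|_p\le Cr$ for $j\le4$, by \eqref{Xinc}. Lemma \ref{stab} gives the first bound.

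For $\bar X$, put $x^*=\bar X_{t_{j-4}}$, replace $(Y^\ve_s,\hat Y_s)$ by $(\eta_{u(s)}(\bar X_s,\omega),\cY_s(x^*,\omega))$, and include the integration against $Q(d\omega)$ in $\EE_j$. Then \eqref{freeze} follows from \eqref{eta}, \eqref{lip} and the increment bound for $\bar X$. The rest of the argument is the same.
\end{proof}

\subsection{The paths inside the blocks}
Order the large points by $|z|_*$, breaking ties by time. A large point in $I_j$ is a \emph{leader} if it is the greatest large point in $I_{j-1}\cup I_j\cup I_{j+1}$. Here the noises run beyond $T$, and $I_{-1}=\emptyset$. Let $\Sigma_j$ be the sum of $|z|_*$ over the large points in $I_j$ that are not leaders.

\begin{lemma}\label{pairs}
For each $q\ge2$ we have $\EE\Sigma_j^q\lesssim\delta r^{\min\{q,p\}}$.
\end{lemma}

\begin{proof}
The number $\mathsf n$ of large points in the three blocks is Poisson with mean at most $C\sqrt\delta$. Every point counted in $\Sigma_j$ has a greater one among them. So $\Sigma_j^q$ is at most $\mathsf n^{q-1}$ times the sum of $\min\{|z|_*,|z'|_*\}^q$ over ordered pairs of distinct large points in these blocks. Conditioning on $\mathsf n$, and then using \textbf{A3} and \eqref{moments}, we get
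\begin{align*}
\EE\Sigma_j^q&\le C\delta^2\iint_{|z|_*,|z'|_*>r}\min\{|z|_*,|z'|_*\}^q\,\nu_1(dz)\nu_1(dz')\\
&\le C\delta^2\Big(r^{q-2\alpha}+\int_r^1s^{q-1-2\alpha}ds+1\Big).
\end{align*}
Since $\delta=r^{2\alpha}=r^p$, the claim follows.
\end{proof}

Let $\tau_j$ be the time of the greatest large point in $I_j$, with $\tau_j=t_{j+1}$ if there is none. Put $\tau=(\tau_j)_{j<J}$. For a path $X$, let $X^\flat$ equal $X_{t_j}$ on $[t_j,\tau_j)$ and $X_{t_{j+1}}$ on $[\tau_j,t_{j+1}]$.

\begin{lemma}\label{inside}
For $X=X^\ve$ and for $X=\bar X$, we have $\|\sup_{t\le T}|X_t-X^\flat_t|\|_p\lesssim r$.
\end{lemma}

\begin{proof}
For $t\in I_j$, let $V^j_t$ be $X_t-X_{t_j}$ minus the jumps caused by large points in $(t_j,t]$. Let $\Theta$ be the maximum of $|X_s-X_{s-}|/|z|_*$ over the large points $(s,z)$ with $s\le T$, and $\Theta=0$ if there are none. Then
\[
\sup_{t\le T}|X_t-X^\flat_t|\le2\max_j\sup_{I_j}|V^j|+\Theta\max_j\Sigma_j.
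\]
By \eqref{kunita}, \eqref{levy} and the moment bounds, $\|\sup_{I_j}|V^j|\|_{1/\kappa}\lesssim r$. Taking the maximum over $j$ costs a factor $J^\kappa\le CK$. Bounding a maximum by a sum and compensating gives $\EE\Theta^{1/\kappa}\le C\nu_1(|z|_*>r)$, so $\|\Theta\|_{1/\kappa}\le CK$. Finally, let $1/q=1/p-\kappa$. By Lemma \ref{pairs},
\[
\|\max_j\Sigma_j\|_q\lesssim(J\delta^2)^{1/q}\le Cr\delta^{-\kappa}\lesssim r.
\]
H\"older's inequality completes the proof.
\end{proof}

\subsection{Exchange of the large jumps}

\begin{proposition}\label{large}
There is a sequence $Z^*$ such that $(Z^*,\tau)$ has the same law as $(Z[S+\bar H],\tau)$ and
\[
\Big\|\max_j\big|Z^*_j-Z_j[S+H]\big|\Big\|_p\lesssim r.
\]
\end{proposition}

\begin{proof}
For every leader, lying in $I_j$ with $j\ge1$, exchange the two pieces $(\omega',\omega'')$ of its mark with $(B_{j-1},B_j)$. Two leaders cannot lie in the same block or in adjacent blocks, so these exchanges involve disjoint sets of pieces. Given $N^1$ and $\mathcal W$, all the $B_j$ and all the pieces of the marks are independent and identically distributed, and we have applied a fixed permutation to them. Hence the exchanged noise has the same law as the original one, with $N^1$ and $\mathcal W$ unchanged.

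Let $\xi^*_j=S^*_j+\bar H^*_j$ be the field $S_j+\bar H_j$ computed from the exchanged noise. Put $Z^*=Z[\xi^*]$. Then $(Z^*,\tau)$ has the required law.

The field $\xi^*_j$ is affected only by leaders in $I_{j-1}\cup I_j\cup I_{j+1}$. So it depends only on the original noise in $(t_{j-2},t_{j+3}]$. For the filtration $\cG_j=\cF_{t_{j+2}}$, the field $\xi^*_j$ is therefore $\cG_{j+1}$-measurable and independent of $\cG_{j-4}$. The fields $\xi_j=S_j+H_j$ are admissible for this filtration too. The difference $\xi^*_j(x)-\xi_j(x)$ is centred. We claim that, uniformly in $x$,
\begin{equation}\label{swaperr}
\EE|\xi^*_j(x)-\xi_j(x)|^q\lesssim\delta r^q,\qquad q\in\{2,p\}.
\end{equation}

First, $S^*_j=S_j$ unless there is a large point in $I_{j-1}\cup I_j\cup I_{j+1}$, which has probability at most $C\sqrt\delta$. The integrators in $S_j$ and $S^*_j$ are independent of the large points, their marks and the fast noise. Conditioning on these and using \eqref{small}, we get $\EE|S^*_j(x)-S_j(x)|^q\le CR^q\delta$.

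Second, a leader in $I_j$ contributes the same jump $h_s(x,z,\bB_j)$ to $\bar H^*_j(x)$ and to $H_j(x)$. The Brownian terms also agree. Bounding the other large jumps and the two compensators, we find
\[
|\bar H^*_j(x)-H_j(x)|\le2K\Sigma_j+2K\delta\int_{|z|_*>r}|z|_*d\nu_1.
\]
Lemma \ref{pairs} and \eqref{levy} now give \eqref{swaperr}.

It remains to apply Lemma \ref{stab} with $U=Z[\xi]$, $U'=Z^*$, $v_j=0$, $e_j=(\xi^*_j-\xi_j)(Z^*_{j-4})$ and a constant $u_j\lesssim r$.
\end{proof}

\subsection{Replacement of the small jumps}

\begin{proposition}\label{smallprop}
The pairs $(Z[S+\bar H],\tau)$ and $(Z[\bar S+\bar H],\tau)$ admit a coupling in which the two copies of $\tau$ are equal and
\[
\Big\|\max_j\big|Z_j[S+\bar H]-Z_j[\bar S+\bar H]\big|\Big\|_p\lesssim r.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: adding a Gaussian sequence.} Let $(G_j)$ be the sequence of Lemma \ref{gauss}, independent of all other noises. For $4\le i\le J$, let $\xi^i_j=S_j+\bar H_j$ if $j<i$, and $\xi^i_j=\bar S_j+\bar H_j$ if $j\ge i$. Define $O^i$ by $O^i_0=\dots=O^i_4=x_0$ and
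\begin{equation}\label{hybrid}
O^i_{j+1}=O^i_j+\delta b_K(O^i_{j-4})+\xi^i_j(O^i_{j-4})+RG_j.
\end{equation}
Let $\Gamma_j=\sum_{4\le l<j}G_l$. These are Gaussian with variance at most $C\log^2J$, so $\|\max_j|\Gamma_j|\|_p\lesssim1$. Apply Lemma \ref{stab} with $U'=O^i-R\Gamma$, $v_j=R\Gamma_{j-4}$ and $\cG_j=\cF_{t_j}\vee\sigma(G)$. It gives
\begin{equation}\label{noisecost}
\Big\|\max_j\big|O^i_j-Z_j[\xi^i]\big|\Big\|_p\lesssim r.
\end{equation}
It is therefore enough to couple $(O^J,\tau)$ with $(O^4,\tau)$.

\textbf{Step 2: choice of a test function.} Fix $M\ge1$ and equip $(\RR^n)^{J+1}\times\RR^J$ with the norm $\max_j|o_j|+M\max_j|\tau_j|$. Let $m_i$ be the law of $(O^i,\tau)$, and let $\WW_p$ be the Wasserstein distance for this norm. Put
\[
\mathsf D=\max_i\WW_p(m_i,m_4)=\WW_p(m_{i_0},m_4)<\infty.
\]
Take $F$ and $\psi$ from Lemma \ref{dual} for the pair $(m_{i_0},m_4)$. Since $\psi$ is $1$-Lipschitz,
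\begin{equation}\label{dualuse}
\mathsf D^p\le\int F\,d(m_{i_0}-m_4),\qquad\|\psi\|_{L^p(m_i)}\le2\mathsf D\quad\text{for all }i.
\end{equation}
In Steps 3 and 4 we prove that, with $C$ independent of $M$ and $j$,
\begin{equation}\label{key}
\Big|\int F\,d(m_{j+1}-m_j)\Big|\le C\delta R(\mathsf D+R)^{p-1}.
\end{equation}

\textbf{Step 3: smoothing.} Fix $5\le j<J$. For $j=4$ the argument is the same, with everything that refers to step $j-1$ omitted. By Lemma \ref{gauss}, we may write $G=G'+G''$, where $G''$ is a standard Gaussian vector in $\RR^{2n}$ placed at the indices $j-1,j$, and is independent of $G'$.

For $v=(v_1,v_2)\in\RR^{2n}$, let $\cO(v)$ be the sequence obtained from \eqref{hybrid} with $i=j$ by making two changes. We use $G'$ instead of $G$, and we replace the fields $S_{j-1}$ and $\bar S_j$ by the constants $v_1$ and $v_2$. The points $x_1=\cO_{j-5}$ and $x_2=\cO_{j-4}$ do not depend on $v$. Put
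\[
V=(S_{j-1}(x_1),S_j(x_2)),\qquad\bar V=(S_{j-1}(x_1),\bar S_j(x_2)).
\]
Then $O^{j+1}=\cO(V+RG'')$ and $O^j=\cO(\bar V+RG'')$.

The difference $\cO(v)-\cO(0)$ vanishes up to index $j-1$, equals $v_1$ at index $j$, and equals $v_1+v_2$ at index $j+1$. By Lemma \ref{stab} with $j_0=j+1$,
\begin{equation}\label{flow}
\Big\|\max_l|\cO_l(v)-\cO_l(0)|\Big\|_p\le C\|v\|_p.
\end{equation}
This holds for deterministic $v$, and also for $v=\bar V+RG''$. By \eqref{small} and \eqref{dualuse}, the latter choice gives $\|\psi(\cO(0),\tau)\|_p\le2\mathsf D+CR$.

Let $\phi$ be the standard Gaussian density on $\RR^{2n}$. Define
\begin{align*}
\Phi(v)&=\int\big[F(\cO(Rw),\tau)-F(\cO(0),\tau)\big]\phi(w-v/R)\,dw,\\
\Upsilon&=\int\big|F(\cO(Rw),\tau)-F(\cO(0),\tau)\big|e^{-|w|}dw.
\end{align*}
Integrating out $G''$ gives
\begin{equation}\label{diff}
\int F\,d(m_{j+1}-m_j)=\EE\Phi(V)-\EE\Phi(\bar V).
\end{equation}
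By \eqref{Flip}, \eqref{flow} and H\"older's inequality,
\begin{equation}\label{ups}
\EE\Upsilon\le CR(\mathsf D+R)^{p-1}.
\end{equation}
Since $|\nabla^l\phi(w)|\le Ce^{-|w|}$ for $l\le4$, we also have
\begin{equation}\label{Phi}
|\nabla^l\Phi(v)|\le CR^{-l}\Upsilon e^{|v|/R},\qquad0\le l\le4.
\end{equation}

\textbf{Step 4: one replacement.} Let $\mathcal A$ be the $\sigma$-field generated by the following data:
\begin{itemize}
\item the sequence $G'$ and the pieces $B_i$ with $i\le j-2$;
\item all large points of $\mathcal N$, and its small points outside $I_{j-1}\cup I_j$;
\item the noise $\mathcal W$ outside $I_{j-1}\cup I_j$, and all of $\mathcal W$ if $\iota=0$.
\end{itemize}
Then $\Phi,\Upsilon,x_1,x_2$ are $\mathcal A$-measurable. The pair $\bB_j$ is independent of $\mathcal A$, and the integrators in $V$ and $\bar V$ are independent of $\mathcal A'=\mathcal A\vee\sigma(\bB_j)$.

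Given $\mathcal A'$, the vector $V$ is the terminal value of a martingale $(V_s)_{t_{j-1}\le s\le t_{j+1}}$ with independent increments, starting from $0$. Its first component moves on $I_{j-1}$ and its second on $I_j$. For $s\in I_j$ its generator acts on the variable $v_2$ by
\[
\mathscr L_s\varphi=\frac\iota2\operatorname{Tr}[\sigma_s\sigma_s^*\nabla^2\varphi]+\int_{|z|_*\le r}\big[\varphi(\cdot+h_s)-\varphi-\langle\nabla\varphi,h_s\rangle\big]\nu_1(dz),
\]
where $\sigma_s=\sigma_s(x_2,\bB_j)$ and $h_s=h_s(x_2,z,\bB_j)$. For $s\in I_{j-1}$ it acts in the same way on $v_1$, with $(x_1,\bB_{j-1})$ in place of $(x_2,\bB_j)$. By Taylor's formula and \eqref{levy},
\[
|\nabla^l\mathscr L_s\varphi(v)|\le CR^2\delta^{-1/2}\sup_{|w|\le R}|\nabla^{l+2}\varphi(v+w)|.
\]
Using this twice together with \eqref{Phi}, we get
\[
|\mathscr L_{s'}\mathscr L_s\Phi(v)|\le C\delta^{-1}\Upsilon e^{|v|/R}.
\]
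The martingale has jumps bounded by $R$ and variance at most $CR^2$, so $\EE[e^{2|V_s|/R}\mid\mathcal A']\le C$. Two applications of Dynkin's formula therefore give
\begin{align*}
\EE[\Phi(V)\mid\mathcal A']&=\Phi(0)+\int_{t_{j-1}}^{t_{j+1}}\mathscr L_s\Phi(0)ds+\int_{t_{j-1}}^{t_{j+1}}\!\int_{t_{j-1}}^s\EE[\mathscr L_{s'}\mathscr L_s\Phi(V_{s'})\mid\mathcal A']ds'ds\\
&=\Phi(0)+\int_{t_{j-1}}^{t_{j+1}}\mathscr L_s\Phi(0)ds+O(\delta\Upsilon).
\end{align*}
The same expansion holds for $\bar V$, with generators $\bar{\mathscr L}_s$. On $I_{j-1}$ we have $\bar{\mathscr L}_s=\mathscr L_s$. On $I_j$, the operator $\bar{\mathscr L}_s$ is $\mathscr L_s$ with $\bB_j$ replaced by $\omega$ and averaged over $Q$. Since $\bB_j$ is independent of $\mathcal A$,
\[
\EE[\mathscr L_s\Phi(0)\mid\mathcal A]=\bar{\mathscr L}_s\Phi(0),\qquad s\in I_j.
\]
So the first order terms cancel in \eqref{diff}, and \eqref{ups} yields \eqref{key}.

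\textbf{Step 5: conclusion.} Summing \eqref{key} over $j<i_0$ and using \eqref{dualuse}, we obtain
\[
\mathsf D^p\le CR(\mathsf D+R)^{p-1}.
\]
Hence $\mathsf D\le CR$, with $C$ independent of $M$. The optimal couplings of $m_J$ and $m_4$ form a tight family as $M\to\infty$. In any weak limit the two copies of $\tau$ are equal and $\|\max_j|O^J_j-O^4_j|\|_p\le CR$. We combine this coupling with \eqref{noisecost} for $i=J$ and $i=4$, by the gluing lemma \cite[Chapter 1]{V}. This proves the proposition.
\end{proof}

\section{Proofs of main results}

\subsection{Proof of Theorem \ref{thm1}}
Glue the couplings of Propositions \ref{consist}, \ref{large} and \ref{smallprop}, keeping $\tau$ as a coordinate each time. We obtain a coupling of $(X^\ve,\tau)$ and $(\bar X,\tau)$ with the same $\tau$ and
\[
\Big\|\max_j|X^\ve_{t_j}-\bar X_{t_j}|\Big\|_p\lesssim r.
\]
The step functions $(X^\ve)^\flat$ and $\bar X^\flat$ jump at the same times, so their uniform distance equals this maximum. By Lemma \ref{inside}, the variable $D=\sup_{t\le T}|X^\ve_t-\bar X_t|$ satisfies
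\[
\|D\|_{2\alpha}\lesssim r\lesssim\ve^{1/(2\alpha)}.
\]
The power of $K=\ve^{-\kappa}$ hidden in $\lesssim$ is absolute, and $\kappa$ is arbitrary. This proves the theorem for $q\le2\alpha$ and small $\ve$.

All moments of $D$ are bounded uniformly in $\ve$, by \eqref{Xinc} and its analogue for $\bar X$. This covers the remaining values of $\ve$. For $q>2\alpha$, H\"older's inequality then gives $\EE D^q\le C(\EE D^{2\alpha})^{1-\kappa}$, which completes the proof. \qed

\subsection{Proof of Corollary \ref{cor}}
By \textbf{A3}, $\nu_1(|z|_*>1)<\infty$. For $M>1$, delete the points with $|z|_*>M$ from both equations. The resulting system is of the form \eqref{system}, with drift $b+\int_{1<|z|_*\le M}h_1d\nu_1$. It satisfies the assumptions of Theorem \ref{thm1}, and its averaged equation is the truncated averaged equation.

The original equations are solved by inserting the finitely many deleted jumps. Each original solution equals the truncated one on $[0,T]$, outside an event of probability at most $T\nu_1(|z|_*>M)$. By gluing and Markov's inequality,
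\[
\limsup_{\ve\to0}\pi(\ve,\ve^{1/(2\alpha)-\kappa})\le2T\nu_1(|z|_*>M).
\]
Let $M\to\infty$. \qed

\subsection{Proof of Theorem \ref{thm2}}
As in the last proof, we may delete the jumps of $L^1$ that exceed a fixed constant. We use the notation of Section 4 with $\alpha=\alpha_1$ and $2\kappa<1-1/\alpha_2$, and put $\Lambda=K\ve^{-1/\alpha_2}$. Then $\Lambda^{-\alpha_2}\le\ve$ and $\delta\Lambda\le1$.

Jumps of $Y^\ve$ larger than $\Lambda$ arrive at rate $CK^{-\alpha_2}$. Deleting them changes $(X^\ve,Y^\ve)$ on $[0,T]$ with a probability that tends to $0$. We delete them, also in the definition of $\cY_s$, but we leave $\eta$ and $\bar X$ unchanged.

The fast noise is additive, so monotonicity acts path by path. Between two solutions of the fast equation, a difference of initial values or a deleted jump is damped at the exponential rate $\beta/\ve$. A difference of the slow inputs contributes at most $C$ times its supremum. It follows that $\eta$ exists and has a bounded first moment, and that $\eta$ and $\cY_s$ are Lipschitz in $x$ with a deterministic constant. So we can take $b_K=\bar b$, the projections in $\sigma_s,h_s$ are inactive, and the four fields are admissible. Lemmas \ref{stab} and \ref{pairs} and Propositions \ref{large} and \ref{smallprop} apply without change. We show that Proposition \ref{consist} and Lemma \ref{inside} hold with the bound $\lesssim r+\delta\Lambda$. Since $\delta\Lambda\lesssim\ve^{1-1/\alpha_2}$, the theorem then follows as in Subsection 5.1.

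\emph{Moments.} For $t\ge s$,
\[
|Y^\ve_t|\le e^{-\beta(t-s)/\ve}|Y^\ve_s|+|Y^\circ_t|+\mathcal J_t,\qquad\mathcal J_t=\sum_{s<u\le t}e^{-\beta(t-u)/\ve}|\Delta Y^\ve_u|\mathbf 1_{\{|\Delta Y^\ve_u|>1\}}.
\]
Here $Y^\circ$ starts from $0$ at time $s$, has the same slow input, and uses only the jumps of size at most $1$. Its conditional moments are bounded, as in \eqref{Ymom}. For $q\ge2$, \eqref{kunita} gives $\EE\mathcal J_t^q\le C(1+\Lambda^{q-\alpha_2})\le C\ve\Lambda^q$. Hence
\begin{equation}\label{Ystable}
\EE[|Y^\ve_t|^q\mid\cF_s]\le Ce^{-\beta(t-s)/\ve}|Y^\ve_s|^q+C\ve\Lambda^q.
\end{equation}
Moreover, for $s=0$, the integral $\int_0^T\mathcal J_tdt$ is dominated by a compound Poisson variable with bounded mean and jumps at most $\ve\Lambda/\beta\le C$. So $\int_0^T|Y^\ve_t|dt$ has bounded moments of all orders. By Gronwall's inequality, so does $\sup_{t\le T}|X^\ve_t|$.

\emph{Consistency for $X^\ve$.} With the notation of Proposition \ref{consist}, put
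\[
u_j=r(1+|x^*|)+\delta|Y^\ve_{t_{j-4}}|+\delta\Lambda,\qquad\text{so that}\quad\|u_j\|_p\le C(r+\delta\Lambda).
\]
By \eqref{kunita} and \eqref{Ystable}, we have $\EE_j\sup_{t_{j-4}\le s\le t_{j+1}}|X^\ve_s-x^*|^q\le Cu_j^q$ for $q\in\{2,p\}$. Pathwise contraction then gives $\EE_jd_s^q\le Cu_j^q$ for $s\in I_j$. Comparing $\cY_s$ with $\eta_{u(s)}$, and using \eqref{Ystable} for $\hat Y$, we also get
\begin{gather*}
|\EE_jb(x^*,\hat Y_s)-\bar b(x^*)|\le C(e^{-\beta L}+\Lambda^{1-\alpha_2})\le C\ve\Lambda,\\
\EE_j|b(x^*,\hat Y_s)-\bar b(x^*)|^q\le C\ve\Lambda^q.
\end{gather*}
The coefficients $b$ and $a$ are Lipschitz and $\ve\le\delta$, so \eqref{hyp} holds with $Cu_j$. The initial errors, for $j\le4$, are at most $C(r+\delta\Lambda)$ in $L^p$.

\emph{Consistency for $\bar X$.} Unless $\omega$ has a jump larger than $\Lambda$ in $(0,2L]$, we have $|\eta_{u(s)}(x)-\cY_s(x)|\le e^{-\beta L}|\eta_0(x)|$. Since $a$ is bounded and Lipschitz,
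\[
\int\|a(x,\eta_{u(s)}(x))-a(x,\cY_s(x))\|^qdQ\le C(e^{-\beta L}+L\Lambda^{-\alpha_2})\le C\delta.
\]
So \eqref{hyp} holds with $u_j=Cr(1+|x^*|)$.

\emph{Inside the blocks.} In Lemma \ref{inside} the ratio $\Theta$ is now bounded. The only new term is $\int_{I_j}|Y^\ve_s|ds$ in the estimate of $V^j$. By \eqref{Ystable}, its $L^{1/\kappa}$ norm is at most $C\delta\Lambda$. This completes the proof. \qed

\subsection{Proof of Theorem \ref{thm3}}
The functions $A$ and $\bar A(x)=\int A(x,y)\mu^x(dy)$ are bounded and Lipschitz. We treat two Markov processes at once. Either $\mathsf w=(X^\ve,Y^\ve)$, with $X=X^\ve$ and $\mathsf A=A$; or $\mathsf w=X=\bar X$, with $\mathsf A=\bar A$. We use three facts.
\begin{enumerate}
\item[(a)] The laws of $\mathsf w_t$, for $t\le T$ and $\ve\le1$, form a tight family.
\item[(b)] For $s\le\theta\ve$ we have $\EE_w|\mathsf A(\mathsf w_s)-\mathsf A(w)|\le e(\theta,|w|)$. Here $e$ is bounded, does not depend on $\ve$, is nondecreasing in its second variable, and tends to $0$ pointwise as $\theta\to0$.
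\item[(c)] For $0<t\le T$, $\EE A(X^\ve_t,Y^\ve_t)^2\to\EE\int A(\bar X_t,y)^2\mu^{\bar X_t}(dy)$ as $\ve\to0$.
\end{enumerate}
Fact (a) follows from the moment bounds, after the truncations of Subsections 5.2 and 5.3. For the stable fast component, the bound by $|Y^\circ|+\mathcal J$ gives a bounded first moment without truncation. Fact (b) holds because the coefficients are locally bounded and a time $\theta\ve$ is a time $\theta$ on the fast scale.

For (c), take $t\in I_j$. By \eqref{freeze}, or its analogue in Subsection 5.3, $(X^\ve_t,Y^\ve_t)-(x^*,\hat Y_t)\to0$ in probability. Given $x^*$, the law of $\hat Y_t$ is within $o(1)$ of $\mu^{x^*}$ on Lipschitz functions. Finally, $X^\ve_t\to\bar X_t$ in law by the upper bounds. The truncations do not affect the conclusion, since $A$ is bounded.

\textbf{Step 1: the mean number of close pairs.} Let $\theta\in(0,1/2)$ and $h=\theta\ve$. Let $P_\rho(X)$ be the number of unordered pairs of jumps of $X$ that are larger than $\rho$ and lie in the same interval $(ih,(i+1)h]\subset[0,T]$. We claim that
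\begin{equation}\label{paircount}
\EE P_\rho(X)=\frac h2\rho^{-2\alpha}\Big(\int_0^T\EE\mathsf A(\mathsf w_t)^2dt+o(1)\Big),
\end{equation}
where $o(1)\to0$ as $\theta,\rho\to0$, uniformly in $\ve$.

Let $\mathsf n_t$ count the jumps of $X$ larger than $\rho$. From the form of $\nu_1$,
\[
\nu_1(|a(x,y)z|>\rho)=\rho^{-\alpha}A(x,y)+O(1)
\]
uniformly in $x,y$. So $\mathsf n$ has intensity $\rho^{-\alpha}(\mathsf A(\mathsf w_{t-})+O(\rho^\alpha))$. Consider one interval $I$, with right endpoint $t'$. By the strong Markov property at the jump times and (b), the mean number of pairs in $I$ is
\[
\EE\int_I(\mathsf n_{t'}-\mathsf n_t)\,d\mathsf n_t=\rho^{-\alpha}\,\EE\int_I(t'-t)\Big(\mathsf A(\mathsf w_t)+O\big(\rho^\alpha+e(\theta,|\mathsf w_t|)\big)\Big)d\mathsf n_t.
\]
The points with $|z|>\sqrt\rho$ have intensity $O(\rho^{-\alpha/2})=o(\rho^{-\alpha})$. At all other jumps counted by $\mathsf n$, we have $|\mathsf w_t-\mathsf w_{t-}|\le C\sqrt\rho$. So we may replace $\mathsf A(\mathsf w_t)$ by $\mathsf A(\mathsf w_{t-})$, bound $e(\theta,|\mathsf w_t|)$ by $e(\theta,|\mathsf w_{t-}|+1)$, and compensate. By (a), the last expression equals
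\[
\rho^{-2\alpha}\int_I(t'-t)\big(\EE\mathsf A(\mathsf w_t)^2+o(1)\big)dt.
\]
By (a) and (b), $\EE\mathsf A(\mathsf w_t)^2$ varies by $o(1)$ on $I$. The weight $t'-t$ can therefore be replaced by its mean $h/2$. Summing over $I$ gives \eqref{paircount}.

\textbf{Step 2: the excess of pairs.} The variance of $A(x,\cdot)$ under $\mu^x$ is continuous in $x$ and positive at $x_0$. Since $\bar X$ is right-continuous,
\[
\mathsf v=\int_0^T\EE\Big[\int A(\bar X_t,y)^2\mu^{\bar X_t}(dy)-\bar A(\bar X_t)^2\Big]dt>0.
\]
By \eqref{paircount} and (c), we can fix $\theta$, $\rho_1$ and $\ve_0$ so small that
\begin{equation}\label{excess}
\EE P_\rho(X^\ve)-\EE P_{(1-\theta)\rho}(\bar X)\ge\frac{\mathsf v}4\,\mathsf m,\qquad\mathsf m=h\rho^{-2\alpha},
\end{equation}
for all $\rho\le\rho_1$ and $\ve\le\ve_0$.

\textbf{Step 3: conclusion.} Take any coupling, and let $E$ be the event that $\sup_{t\le T}|X^\ve_t-\bar X_t|>\theta\rho/2$. Outside $E$, whenever $X^\ve$ has a jump larger than $\rho$, the process $\bar X$ has a simultaneous jump larger than $(1-\theta)\rho$. Thus $P_\rho(X^\ve)\le P_{(1-\theta)\rho}(\bar X)$ outside $E$. By \eqref{excess},
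\[
\EE[P_\rho(X^\ve)\mathbf 1_E]\ge\mathsf v\,\mathsf m/4.
\]
Since $a$ is bounded, the jumps of $X^\ve$ larger than $\rho$ occur at points of a Poisson process of rate $C\rho^{-\alpha}$. Let $\rho\ge\ve^{1/(2\alpha)}$, so that $h\rho^{-\alpha}\le1$. The number of close pairs of this Poisson process is a sum of independent variables, with total mean and variance at most $C\mathsf m$. Hence $\EE P_\rho(X^\ve)^2\le C(\mathsf m+\mathsf m^2)$. The Cauchy--Schwarz inequality gives
\[
\PP(E)\ge c\min\{1,\mathsf m\}.
\]
As $\pi(\ve,\cdot)$ is nonincreasing, the bound extends to smaller $\rho$. This proves the first assertion, with $\rho_0=\theta\rho_1/2$.

Finally, $\mathcal E_q(\ve)\ge\rho\,\pi(\ve,\rho)^{1/q}$. The choices $\rho=\ve^{1/(2\alpha)}$ and $\rho=\rho_0$ give $\mathcal E_q(\ve)\ge c\,\ve^{1/\max\{q,2\alpha\}}$. Together with Theorem \ref{thm1}, this is \eqref{exact}. \qed

\section{Appendix}

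\subsection{A Gaussian sequence with small partial sums}

\begin{lemma}\label{gauss}
For $J\ge2$ there is a centred Gaussian sequence $G_0,\dots,G_{J-1}$ in $\RR^n$ with the following properties.
\begin{enumerate}
\item[(i)] Its sum over any interval of indices has variance at most $C\log^2J$.
\item[(ii)] For each $1\le j<J$, it has the law of $G'+G''$, where $G'$ and $G''$ are independent, $(G''_{j-1},G''_j)$ is standard Gaussian, and the other terms of $G''$ vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
By taking independent coordinates we may assume $n=1$. For integers $-J/2<l\le J/2$, put $\lambda_l=\max\{|l|,1\}$ and $\mathsf h=\sum_l\lambda_l^{-1}\le C\log J$. Let the covariance $\mathsf C$ of $G$ be the real circulant matrix with eigenvalue $2\mathsf h\lambda_l/J$ on the Fourier mode $(e^{2\pi\mathrm i jl/J})_j$.

The sum of this mode over an interval has modulus at most $J/\lambda_l$. So the variance in (i) is at most
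\[
\frac1J\sum_l\frac{2\mathsf h\lambda_l}J\cdot\frac{J^2}{\lambda_l^2}=2\mathsf h^2.
\]
Every diagonal entry of $\mathsf C^{-1}$ equals $J^{-1}\sum_lJ/(2\mathsf h\lambda_l)=1/2$. By the Cauchy--Schwarz inequality, $v_j^2\le\frac12\langle\mathsf Cv,v\rangle$ for all $v$ and $j$. Hence $\langle\mathsf Cv,v\rangle-v_{j-1}^2-v_j^2$ is a nonnegative quadratic form. We take it as the covariance of $G'$.
\end{proof}

\subsection{Test functions for the Wasserstein distance}

\begin{lemma}\label{dual}
Let $p\ge2$. Let $m,m'$ be probability measures with finite $p$-th moments on a finite-dimensional space with a norm $|\cdot|$. There are a function $F$ and a $1$-Lipschitz function $\psi\ge0$ such that
\[
\int F\,d(m-m')\ge\WW_p(m,m')^p,\qquad\|\psi\|_{L^p(m')}\le\WW_p(m,m'),
\]
and
\begin{equation}\label{Flip}
|F(z)-F(z')|\le C_p\big(\psi(z)+|z-z'|\big)^{p-1}|z-z'|.
\end{equation}
The constant $C_p$ depends only on $p$, and not on the dimension or the norm.
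\end{lemma}

\begin{proof}
By Kantorovich duality \cite[Theorem 5.10]{V}, there are an optimal coupling of $m$ and $m'$, a set $\Gamma$ of full measure for it, and a function $\varphi$ with values in $\RR\cup\{+\infty\}$ such that
\begin{equation}\label{opt}
\varphi(y)+|x-y|^p=\inf_{y'}\big(\varphi(y')+|x-y'|^p\big)<\infty,\qquad(x,y)\in\Gamma.
\end{equation}
Define
\[
F(z)=\inf_{y'}\big(\varphi(y')+2^p|z-y'|^p\big),\qquad\psi(z)=\inf_{(x,y)\in\Gamma}\big(|z-y|+|x-y|\big).
\]
Then $\psi$ is $1$-Lipschitz and $\psi(y)\le|x-y|$ on $\Gamma$. This gives the bound on $\|\psi\|_{L^p(m')}$.

Fix $z$ and $(x,y)\in\Gamma$, and let $d=|z-y|+|x-y|$. Then $F(z)\le\varphi(y)+2^pd^p$. By \eqref{opt} and $|x-y'|\le d+|z-y'|$,
\[
\varphi(y')+2^p|z-y'|^p\ge\varphi(y)-2^{p-1}d^p+2^{p-1}|z-y'|^p.
\]
So $F(z)$ is finite, and every minimizing sequence $y'_i$ satisfies $\limsup|z-y'_i|^p\le3d^p$. Taking the infimum over $\Gamma$, we get $\limsup|z-y'_i|\le2\psi(z)$. Using the same sequence at $z'$ gives
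\[
F(z')-F(z)\le2^pp\big(2\psi(z)+|z-z'|\big)^{p-1}|z-z'|.
\]
Exchanging $z$ and $z'$, and using $\psi(z')\le\psi(z)+|z-z'|$, we obtain \eqref{Flip}. In particular $F$ is integrable for $m$ and $m'$.

Finally, for $(x,y)\in\Gamma$ we have $F(y)\le\varphi(y)$, while \eqref{opt} gives $F(x)\ge\varphi(y)+|x-y|^p$. Integrating $F(x)-F(y)\ge|x-y|^p$ against the optimal coupling completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} D. Applebaum, \emph{L\'evy Processes and Stochastic Calculus}, 2nd ed., Cambridge University Press, 2009.

\bibitem{BK} V. Bakhtin and Y. Kifer, Diffusion approximation for slow motion in fully coupled averaging, \emph{Probab. Theory Related Fields} 129 (2004), 157--181.

\bibitem{CSS} T.-H. H. Chan, E. Shi and D. Song, Private and continual release of statistics, \emph{ACM Trans. Inf. Syst. Secur.} 14 (2011), Article 26.

\bibitem{DNPR} C. Dwork, M. Naor, T. Pitassi and G. N. Rothblum, Differential privacy under continual observation, \emph{Proc. 42nd ACM Symposium on Theory of Computing} (2010), 715--724.

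\bibitem{F} N. Fournier, Simulation and approximation of L\'evy-driven stochastic differential equations, \emph{ESAIM Probab. Stat.} 15 (2011), 233--248.

\bibitem{G} D. Givon, Strong convergence rate for two-time-scale jump-diffusion stochastic differential systems, \emph{Multiscale Model. Simul.} 6 (2007), 577--594.

\bibitem{K} R. Z. Khasminskii, On the principle of averaging the It\^o stochastic differential equations, \emph{Kybernetika} 4 (1968), 260--279.

\bibitem{Ki} Y. Kifer, Strong diffusion approximation in averaging and value computation in Dynkin's games, arXiv:2011.07907.

\bibitem{KP} A. Kulik and A. Pilipenko, On regularization by a small noise of multidimensional ODEs with non-Lipschitz coefficients, arXiv:2007.10911.

\bibitem{LL} J.-M. Lasry and P.-L. Lions, A remark on regularization in Hilbert spaces, \emph{Israel J. Math.} 55 (1986), 257--266.

\bibitem{Le} E. Lenglart, Relation de domination entre deux processus, \emph{Ann. Inst. H. Poincar\'e Sect. B} 13 (1977), 171--179.

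\bibitem{L10} D. Liu, Strong convergence of principle of averaging for multiscale stochastic dynamical systems, \emph{Commun. Math. Sci.} 8 (2010), 999--1020.

\bibitem{L12} D. Liu, Strong convergence rate of principle of averaging for jump-diffusion processes, \emph{Front. Math. China} 7 (2012), 305--320.

\bibitem{LZ} J. Lu and H. Zhao, Strong averaging principle for multiscale time-inhomogeneous SDEs with multiplicative $\alpha$-stable noises, arXiv:2608.06011.

\bibitem{P} P. Protter, \emph{Stochastic Integration and Differential Equations}, 2nd ed., Springer, 2005.

\bibitem{R} E. Rio, Upper bounds for minimal distances in the central limit theorem, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 45 (2009), 802--817.

\bibitem{SSWX} Y. Shi, X. Sun, L. Wang and Y. Xie, Asymptotic behavior for multi-scale SDEs with monotonicity coefficients driven by L\'evy processes, arXiv:2208.07560.

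\bibitem{SW} X. Su and T. Wang, Strong convergence rate for non-autonomous slow-fast SDEs driven by Brownian motions and $\alpha$-stable processes, arXiv:2611.32058.

\bibitem{SXX} X. Sun, L. Xie and Y. Xie, Strong and weak convergence rates for slow-fast stochastic differential equations driven by $\alpha$-stable process, \emph{Bernoulli} 28 (2022), 343--369.

\bibitem{V} C. Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.

\bibitem{YY} Q.-C. Yang and K. Yin, Strong and weak convergence rates for slow-fast system driven by multiplicative L\'evy noises, arXiv:2603.03974.

\end{thebibliography}

\end{document}
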